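# Lattice-motivated QCD coupling with zero IR limit and no power corrections

Claude

*Autonomous unpublished manuscript*

## Abstract

The holomorphic QCD coupling of Ayala, Cvetič, Kögerler and Kondrashuk vanishes at zero momentum, has its maximum where the lattice coupling does, and describes semihadronic $\tau$ decays. It differs from its underlying perturbative coupling by a term $\sim(\Lambda^2/Q^2)^5$. We construct explicitly a coupling with the same lattice features and exactly the same $\tau$-decay sum rules, in which the power terms are absent to all orders. The remaining difference is exponentially small in $Q$ at spacelike momenta, and falls faster than any power even on the timelike axis. We determine which decay rates are possible for a holomorphic coupling and show that the construction reaches all of them. If no additional negative spectral weight is allowed, the exponent has a finite maximum, which we characterize exactly and bound on both sides. It is attained by a unique coupling, which is meromorphic.

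## I. Introduction

In the usual renormalization schemes, the perturbative QCD (pQCD) coupling $a(Q^2)\equiv\alpha_s(Q^2)/\pi$ has Landau singularities at positive $Q^2$, which spacelike observables cannot have. A dispersion relation removes them [1], but the resulting coupling $\mathcal A(Q^2)$ generally differs from $a(Q^2)$ by powers of $1/Q^2$. These mix with the condensate terms of the Operator Product Expansion (OPE). It has been argued that consistency with the OPE requires the difference to fall faster than every power [2].

The three-delta coupling of Ref. [3], denoted here by $\mathcal A_0$, removes the first four powers. It also vanishes linearly at $Q^2=0$ and has its maximum at $Q^2\approx0.135\ {\rm GeV}^2$, as suggested by lattice results [4]. It gives the $\tau$-decay ratio $r_\tau^{(D=0)}\approx0.20$ and fits the Borel sum rules of OPAL and ALEPH. Its later versions still contain the fifth power [5, 6]. Couplings without power terms are known [2, 7, 8], but they do not have this infrared (IR) behavior.

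In this work we combine the two sets of properties and find how close to pQCD such a coupling can be. We write $Q=\sqrt{Q^2}$ with ${\rm Re}\,Q\ge0$ and consider the requirement

$$|\mathcal A(Q^2)-a(Q^2)|\le C\exp\big[-c\,{\rm Re}\,Q-\Omega(|Q|)\big] \tag{1}$$

at large $|Q|$ in all directions, including the timelike axis. Here $\Omega\ge0$ is a nondecreasing function. There are three results.

**(I)** For every $c>0$ and every $\Omega$ with

$$\int_1^\infty\frac{\Omega(t)}{t^2}\,dt<\infty , \tag{2}$$

for example $\Omega(t)\sim t/\ln^2t$, there is an explicit holomorphic coupling obeying Eq. (1). It vanishes linearly at $Q^2=0$. Its threshold, the position and height of its maximum, and all the $\tau$-decay sum rules of Ref. [3] are exactly those of $\mathcal A_0$. It is closer to $a$ than $\mathcal A_0$ is at every real $Q^2$ above the Landau branch point.

**(II)** This is the best possible. No holomorphic coupling with a dispersion relation obeys Eq. (1) if the integral (2) diverges. None satisfies $\mathcal A-a=O(e^{-cQ})$ for all $c$ at once.

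**(III)** Suppose that the low-energy spectrum and the lattice features are kept fixed, and that the rest of the spectrum must be nonnegative. Then there is a largest spacelike exponent $c_*$. It is attained by exactly one coupling, whose spectral function is an infinite sum of delta functions. For the central parameters of Ref. [3], with the spectrum fixed below the pQCD-onset scale, $1.5\ {\rm GeV}^{-1}\le c_*<2.6\ {\rm GeV}^{-1}$.

In Sec. II we recall the input and derive a positivity property of $a-\mathcal A_0$. In Sec. III we construct the coupling, and in Sec. IV we treat the $\tau$ decays, which completes (I). Results (II) and (III) are derived in Sec. V. Section VI compares with other works, and Sec. VII is a summary. The numerical constants follow from elementary inequalities, given in Appendices A and B. No new fit or numerical computation is involved.

## II. The underlying pQCD coupling and the three-delta coupling

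We set $z\equiv Q^2$ and use GeV units. The underlying coupling is the $N_f=3$ four-loop Lambert-MiniMOM coupling of Ref. [3]. It has a Landau branch point at $z_b>0$ and satisfies

$$a(z)=\int_{-z_b}^\infty\frac{d\mu(\sigma)}{\sigma+z},\qquad d\mu=\frac1\pi\rho_a(\sigma)\,d\sigma\ge0 . \tag{3}$$

For $\sigma>0$ the function $\rho_a$ is continuous and positive, and at large $\sigma$ it lies between two constant multiples of $1/\ln^2\sigma$ (Appendix A).

With $S\equiv M_0^2$ the pQCD-onset scale, the coupling of Ref. [3] is

$$\mathcal A_0(z)=\sum_{j=1}^3\frac{\mathcal F_j}{z+M_j^2}+\int_S^\infty\frac{d\mu(\sigma)}{\sigma+z}. \tag{4}$$

We take the following properties from that work:

$$0<M_1^2<M_2^2<M_3^2<S,\qquad \mathcal F_1<0<\mathcal F_2,\mathcal F_3, \tag{5a}$$

$$\int_{-z_b}^S\sigma^n\,d\mu=\sum_{j=1}^3\mathcal F_jM_j^{2n}\qquad(n=0,1,2,3), \tag{5b}$$

$$\mathcal A_0(0)=0,\qquad \mathcal A_0'(z_m)=0,\qquad 0<z_m<z_b . \tag{5c}$$

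They hold for all six parameter sets with three distinct poles in Table II of Ref. [3]. Our numerical statements refer to the central set, given in Table I.

**Table I.** Central parameters of Ref. [3] in GeV², for $\alpha_s(M_Z^2;\overline{\rm MS})=0.1185$ and $r_\tau^{(D=0)}=0.201$. The Lambert scale is $\Lambda_L=0.11564$ GeV, and $S=652\Lambda_L^2$.

| $S$ | $M_1^2$ | $M_2^2$ | $M_3^2$ | $\mathcal F_1$ | $\mathcal F_2$ | $\mathcal F_3$ | $z_b$ | $z_m$ |
|---|---|---|---|---|---|---|---|---|
| 8.719 | 0.0531 | 0.2473 | 6.341 | −0.03825 | 0.1578 | 0.07026 | 1.333 | 0.135 |

The sign pattern (5a) has two consequences. The first concerns the shape of the coupling. If the spectrum consists of the negative pole at $M_1^2$ and a positive measure $m_+$ above it, then

$$(z+M_1^2)^2\mathcal A'(z)=|\mathcal F_1|-\int\Big(\frac{z+M_1^2}{z+\sigma}\Big)^2dm_+(\sigma). \tag{6}$$

The right-hand side has a strictly negative derivative for $z\ge0$. Hence, if $\mathcal A'(z_m)=0$, then $z_m$ is the only stationary point, it is a nondegenerate maximum, and $\mathcal A'(0)>0$.

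The second concerns the deviation from pQCD. Let $\omega$ be the positive measure consisting of $\mu$ on $[-z_b,S]$ and a point mass $|\mathcal F_1|$ at $M_1^2$. Equations (5b) state that

$$\int f\,d\omega=\mathcal F_2f(M_2^2)+\mathcal F_3f(M_3^2) \tag{7}$$

for every polynomial $f$ of degree at most three. The two positive poles therefore form a Gaussian quadrature for $\omega$. Put $\Pi(\sigma)=(\sigma-M_2^2)(\sigma-M_3^2)$ and apply Eq. (7) to the cubic $f=[1-\Pi(\sigma)^2/\Pi(-z)^2]/(\sigma+z)$. This gives

$$a(z)-\mathcal A_0(z)=\int\frac{d\nu(\sigma)}{(z+\sigma)(z+M_2^2)^2(z+M_3^2)^2},\qquad d\nu=\Pi^2d\omega\ge0 . \tag{8}$$

The leading power term is $h/z^5$, where $h=\int d\nu>0$.

Adding finitely many delta functions cannot remove all the powers. If $\rho_{\mathcal A}=\rho_a$ above some scale, then $\mathcal A-a$ is holomorphic at $z=\infty$ and not identically zero, so its zero there has finite order. The spectral function must therefore be modified at arbitrarily large $\sigma$.

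## III. Construction of the coupling $\mathcal A(Q^2)$

### A. Definition

We write $a-\mathcal A_0$ as a Laplace integral in the variable $k=\sqrt{z+S}$, ${\rm Re}\,k\ge0$. All power terms come from the lower end of that integral, which we then remove.

Fix an integer $r\ge1$ and a scale $\lambda\ge\sqrt{S+z_m}$. The basic choice is $r=1$, $\lambda=3$ GeV. Define

$$H(z)=\frac{z^r(z-z_m)^2}{(k+\lambda)^{2r+5}} . \tag{9}$$

The zeros of $H$ will protect the lattice conditions. Both $|z|$ and $|z-z_m|$ are at most $|k|^2+\lambda^2\le|k+\lambda|^2$. Therefore

$$|H|\le\frac1{|k+\lambda|}\le\frac1{|Q|}. \tag{10}$$

By Eq. (8),

$$\Phi(k)\equiv\frac{a-\mathcal A_0}{H}=(k+\lambda)^{2r+5}\int d\nu(\sigma)\prod_{i=1}^{r+7}\frac1{k^2-u_i}. \tag{11}$$

The $u_i$ are $S-\sigma$ (once), $S$ ($r$ times), and $S-M_2^2$, $S-M_3^2$, $S+z_m$ (twice each). All of them lie in $[0,U]$, where $U=S+z_b$. The expansion $\Phi=\sum_{n\ge0}\varphi_nk^{-n-9}$ thus converges for $|k|>\sqrt U$ and has nonnegative coefficients, with $\varphi_0=h$. For ${\rm Re}\,k>\sqrt U$ it follows that

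$$\Phi(k)=\int_0^\infty\varphi(x)e^{-kx}dx,\qquad \varphi(x)=\sum_{n\ge0}\varphi_n\frac{x^{n+8}}{(n+8)!}. \tag{12}$$

The function $\varphi$ is entire, and it is positive for $x>0$.

For the cutoff we use an infinite convolution, a device due to Ingham [9]. Let $c$ and $\Omega$ be given, with Eq. (2) satisfied, and choose any $X>c$. We may assume that $\Omega$ is unbounded, by adding $\ln(1+t)$ if necessary. Put $t_j=\inf\{t\ge1:\Omega(t)\ge j\}$ for $j=1,2,\dots$. At most $\Omega(t)$ of these numbers lie below $t$, so

$$\sum_j\frac1{t_j}\le\int_1^\infty\frac{\Omega(t)}{t^2}\,dt<\infty .$$

Set $l_j=4e/t_j$, and take $j_0$ so large that $\sum_{j\ge j_0}l_j\le X-c$. With independent random variables $\xi_j$ uniform on $[0,1]$, define

$$\ell=c+\sum_{j\ge j_0}l_j\xi_j,\qquad \eta(x)={\rm Prob}(\ell>x). \tag{13}$$

Then $0\le\eta\le1$, with $\eta=1$ for $x\le c$ and $\eta=0$ for $x\ge X$. The new coupling is

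$$\boxed{\ \mathcal A(z)=\mathcal A_0(z)+\delta\mathcal A(z),\qquad \delta\mathcal A(z)=H(z)\int_0^X dx\,\eta(x)\varphi(x)\,e^{-x\sqrt{z+S}}\ } \tag{14}$$

The integral is entire in $k$. Hence $\delta\mathcal A$ is holomorphic in $\mathbb C\setminus(-\infty,-S]$ and continuous up to both lips of the cut. By Eq. (10),

$$|\delta\mathcal A(z)|\le\frac{I}{|Q|},\qquad I\equiv\int_0^X\varphi(x)\,dx . \tag{15}$$

Thus $\mathcal A$ obeys an unsubtracted dispersion relation with threshold $M_1^2$. Its spectral function equals that of $\mathcal A_0$ for $\sigma<S$.

### B. High momenta

Equations (12) and (14) give

$$a-\mathcal A=H\int_c^\infty[1-\eta(x)]\,\varphi(x)\,e^{-kx}dx\qquad({\rm Re}\,k>\sqrt U). \tag{16}$$

For real $z>z_b$ the expressions (14) and (16) are both positive, and so

$$\mathcal A_0(z)<\mathcal A(z)<a(z)\qquad(z>z_b). \tag{17}$$

To reach the whole plane, fix $R>\sqrt U$ and use $\varphi(x)=\frac1{2\pi i}\oint_{|q|=R}\Phi(q)e^{qx}dq$. For ${\rm Re}\,k>R$, Eq. (16) becomes

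$$\frac{a-\mathcal A}{H}=\frac1{2\pi i}\oint_{|q|=R}dq\,\Phi(q)\,\frac{E(k-q)}{k-q},\qquad E(w)\equiv\langle e^{-w\ell}\rangle=e^{-cw}\prod_{j\ge j_0}\frac{1-e^{-l_jw}}{l_jw}. \tag{18}$$

Both sides are holomorphic in $|k|>R$, so the identity holds there. This includes the timelike axis, where $k$ is imaginary.

Let $w=k-q$. We have ${\rm Re}\,w\ge-R$, and $|w|\ge|Q|/2$ for large $|Q|$. The $j$-th factor of the product is bounded by

$$e^{l_jR}\min\Big(1,\frac{2}{l_j|w|}\Big).$$

If $j\le\Omega(|Q|)$, then $t_j\le|Q|$ and hence $2/(l_j|w|)\le1/e$. There are at least $\Omega(|Q|)-j_0$ such factors. Since also ${\rm Re}\,k\ge{\rm Re}\,Q$, we obtain

$$|E(k-q)|\le e^{RX+j_0}\exp\big[-c\,{\rm Re}\,Q-\Omega(|Q|)\big]. \tag{19}$$

Together with Eqs. (10) and (18), this proves Eq. (1).

By Cauchy's estimates, the logarithmic derivatives of $\mathcal A-a$ also fall faster than any power at spacelike momenta. A truncated leading-twist series built from them therefore contains no power term of any dimension. With $\mathcal A_0$ this holds only for dimensions $D<10$.

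### C. Low momenta and the sign of the spectral function

For $z\ge0$ we have $\delta\mathcal A\ge0$, with a zero at $z=0$ and a double zero at $z_m$. Hence

$$\mathcal A(0)=0,\qquad \mathcal A(z_m)=\mathcal A_0(z_m),\qquad \mathcal A'(z_m)=0, \tag{20}$$

and $\mathcal A'(0)\ge\mathcal A_0'(0)>0$. It remains to show that $z_m$ is still the maximum.

Consider first $r=1$. Equation (15) gives $\rho_{\mathcal A}(\sigma)\ge\rho_a(\sigma)-I/\sqrt\sigma$ for $\sigma\ge S$. The spectral function stays positive there if

$$I<\inf_{\sigma\ge S}\sqrt\sigma\,\rho_a(\sigma). \tag{21}$$

In that case Eq. (6) shows that $z_m$ is the unique maximum. Condition (21) does not involve $\Omega$, and it holds for small $X$ because $I=O(X^9)$. For the parameters of Table I and $\lambda=3$ GeV, the Appendices give

$$I<0.091\ {\rm GeV}\quad(X\le1.5\ {\rm GeV}^{-1}),\qquad \sqrt\sigma\,\rho_a(\sigma)>0.094\ {\rm GeV}\quad(\sigma\ge S). \tag{22}$$

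Every $c<1.5\ {\rm GeV}^{-1}$ is thus reached without additional negative spectral weight.

For arbitrary $c$ we take $r$ large instead. For any $\kappa>\sqrt U$ we have $I\le e^{\kappa X}\Phi(\kappa)$. Making the dependence on $r$ explicit, this gives

$$|\delta\mathcal A(z)|\le C_\kappa\left[\frac{|z|}{|k+\lambda|^2}\,\frac{(\kappa+\lambda)^2}{\kappa^2-S}\right]^{r-1},$$

with $C_\kappa$ independent of $r$ and $z$. On a compact set the first ratio is bounded by a number smaller than one, while the second tends to one as $\kappa\to\infty$. Hence $\delta\mathcal A$ and its derivatives tend to zero locally uniformly in the cut plane as $r\to\infty$. At large positive $z$, Eq. (17) gives $\delta\mathcal A<a-\mathcal A_0$ for every $r$, so $\delta\mathcal A\to0$ uniformly on $z\ge0$. The maximum of $\mathcal A_0$ is unique and nondegenerate, and $\mathcal A'(z_m)=0$. Therefore $z_m$ is the global maximum of $\mathcal A$ for large $r$.

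As an example, take $r=1$, $\lambda=3$ GeV, $c=1.4\ {\rm GeV}^{-1}$ and $X=1.5\ {\rm GeV}^{-1}$. Appendix B shows that $0\le\mathcal A-\mathcal A_0<10^{-4}$ for all $Q^2\ge0$. The deviation from the $N_f=3$ coupling $a$ is reduced by more than a factor $500$ at $Q=20$ GeV, and by more than $10^{17}$ at $Q=50$ GeV.

## IV. Borel sum rules for semihadronic $\tau$ decays

The coupling enters the $\tau$-decay analysis of Ref. [3] only through integrals

$$J[G]=\frac1{2\pi}\int_{-\pi}^{\pi}d\phi\;G(z)\,d(z)\Big|_{z=\sigma_{\max}e^{i\phi}},\qquad \sigma_{\max}\le m_\tau^2, \tag{23}$$

where $d$ is the leading-twist Adler function and $G$ is entire. For $r_\tau^{(D=0)}$ the weight is $G=(1+z/\sigma_{\max})^3(1-z/\sigma_{\max})$. For the Borel transforms it is $G=e^{z/M^2}-e^{-\sigma_{\max}/M^2}$.

Two evaluations of $d$ are used there. The truncated one is a linear combination of $(z\,\partial_z)^n\mathcal A(z)$ with $n\le3$. The resummed one is a linear combination of $\mathcal A(\kappa_1z)$ and $\mathcal A(\kappa_2z)$ with $|\kappa_j|<1.07$.

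In both cases the replacement $\mathcal A_0\to\mathcal A$ changes $d$ by a function $\delta d$ that is holomorphic in $|z|<S/1.07$. This disk contains the contour. Also $\delta d(0)=0$, because $\delta\mathcal A(0)=0$. The mean value theorem gives

$$\delta J[G]=G(0)\,\delta d(0)=0 . \tag{24}$$

Consequently $r_\tau^{(D=0)}$ is unchanged, and so are the Borel transforms for every complex $M^2$ and every $\sigma_{\max}\le m_\tau^2$. The OPAL and ALEPH fits of Ref. [3], with their condensates and $\chi^2$ values, hold for $\mathcal A$ without readjustment. This completes (I).

## V. Limits on the approach to pQCD

### A. Arbitrary holomorphic couplings

Let $\mathcal A$ now be any coupling that is holomorphic off the negative axis and has a dispersion relation with finitely many subtractions. In a half-plane ${\rm Re}\,Q\ge Q_1>\sqrt{z_b}$ it grows at most as a power. For some $N$, the function $f(Q)=(\mathcal A-a)/Q^N$ is then bounded and holomorphic there. It is not identically zero, since otherwise $a$ would be regular at $z_b$.

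A bounded holomorphic function in a half-plane, if not identically zero, satisfies [10]

$$\int_{-\infty}^\infty\frac{\ln|f(Q_1+it)|}{1+t^2}\,dt>-\infty . \tag{25}$$

Inserting Eq. (1) shows that the integral (2) must converge.

Next suppose that $e^{cQ}f(Q)$ is bounded on the real axis. The Phragmén–Lindelöf theorem, applied to the two quadrants and then to the half-plane, gives

$$|f(Q)|\le e^{-c({\rm Re}\,Q-Q_1)}\sup|f| .$$

If this held for every $c$, then $f$ would vanish. This proves (II).

### B. The largest exponent allowed by positivity

Fix a scale $s$ with $M_2^2<s\le S$. Let $m_0\ge0$ be the part of the spectral measure $\rho_{\mathcal A_0}d\sigma/\pi$ that lies in $[s,\infty)$. Let $\mathcal C_s$ be the class of couplings

$$\mathcal A=\mathcal A_0+\int_{[s,\infty)}\frac{dm-dm_0}{\sigma+z},\qquad m\ge0,\qquad \int\frac{dm}{\sigma}<\infty, \tag{26}$$

that satisfy Eqs. (20). By Eq. (6), each has its unique maximum at $z_m$. If $s>1.07\,m_\tau^2$, each has the $\tau$-decay sum rules of $\mathcal A_0$, by Sec. IV.

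In the rest of this Section we use

$$k=\sqrt{z+s},\qquad p=\sqrt{\sigma-s},\qquad P(z)=z(z-z_m)^2,\qquad V(\sigma)=-P(-\sigma)>0 .$$

We regard $dn=dm/V$ and $dn_0=dm_0/V$ as even measures in $p\in\mathbb R$, dividing the weight equally between $\pm p$. The last condition in Eq. (26) says that $n$ is finite and has a finite fourth moment. Expanding Eq. (8) at large $|k|$, we define

$$\Psi(k)\equiv\frac{a-\mathcal A_0}{P}=\sum_{j\ge0}\frac{\psi_j}{k^{2j+16}},\qquad \psi(x)=\sum_{j\ge0}\psi_j\frac{x^{2j+15}}{(2j+15)!}, \tag{27}$$

$$K(x)=\int\cos(px)\,dn_0-\psi'(x). \tag{28}$$

The even function $K$ is determined by $a$, $\mathcal A_0$ and $s$. We now derive the following criterion.

*The class $\mathcal C_s$ contains a coupling with $\mathcal A-a=O(e^{-cQ})$ as $Q\to+\infty$ if and only if the kernel $K(x-y)$ is positive semidefinite on $0\le x,y\le c$.*

For any coupling of the form (26),

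$$\mathcal A-\mathcal A_0+P(z)\int\frac{d(n-n_0)}{\sigma+z}=\int\frac{P(z)-P(-\sigma)}{z+\sigma}\,d(n-n_0). \tag{29}$$

The integrand on the right is a polynomial of degree two in $z$ and in $\sigma$. Whenever the right-hand side vanishes identically, we have for large $k$

$$\frac{a-\mathcal A}{P}=\int_0^\infty g(x)e^{-kx}dx,\qquad g(x)=\psi(x)+\int\frac{\sin px}{p}\,d(n-n_0). \tag{30}$$

Suppose first that $\mathcal A\in\mathcal C_s$ has the stated decay. By Eqs. (20) the quadratic polynomial (29) has three zeros, counted with multiplicity, so it vanishes and Eq. (30) applies. The entire function $e^{ck}\int_0^cg\,e^{-kx}dx$ has exponential type. It is bounded for ${\rm Re}\,k\le0$, and by the assumed decay also on the positive axis. By Phragmén–Lindelöf it is constant, and the limit $k\to-\infty$ shows that it is zero. Thus $g=0$ on $[0,c]$. Differentiating,

$$K(x)=\int e^{ipx}\,dn(p)\qquad(|x|\le c). \tag{31}$$

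Since $n\ge0$, the kernel is positive semidefinite.

For the converse we use Krein's extension theorem [11]: a continuous function on $[-c,c]$ whose difference kernel is positive semidefinite on $[0,c]$ has a representation (31) with a finite measure $n\ge0$. We may take $n$ even. Since $K$ is four times continuously differentiable, $n$ has a finite fourth moment. Since $\psi'=O(x^{14})$, the moments of $n$ and $n_0$ of orders $0,2,4$ agree.

With $dm=V\,dn$, the right-hand side of Eq. (29) therefore vanishes. This gives Eqs. (20) and (30). The function $g$ is five times continuously differentiable, has exponentially bounded derivatives, and vanishes on $[0,c]$. Five integrations by parts make the integral (30) of order $k^{-6}e^{-ck}$. As $P\sim k^6$ and $k-Q\to0$, the criterion follows.

The admissible values of $c$ form an interval $(0,c_*]$, for three reasons.

- Small values are admissible by Sec. III C.
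- The values are bounded. Equation (31) implies $|\psi'|\le2K(0)$ on $[0,c]$. If this held for all $c$, then $\Psi$ would be holomorphic in ${\rm Re}\,k>0$, and $a$ would be regular at $z_b$.
- The endpoint is admissible because $K$ is continuous.

For $s=S$ and the parameters of Table I, Eq. (22) and Appendix B give

$$1.5\ {\rm GeV}^{-1}\le c_*<2.6\ {\rm GeV}^{-1}. \tag{32}$$

The lower bound holds for every $s$, because $\mathcal C_S\subset\mathcal C_s$.

### C. The optimal coupling

Let $n$ belong to any coupling with exponent $c_*$. We show that $n$ is discrete and unique.

For a smooth, compactly supported $f$, put $F(p)=\int f(x)e^{ipx}dx$. Using $\psi'(x)=\frac1{2\pi i}\oint q\,\Psi(q)e^{qx}dq$ on a large circle, we find

$$\iint K(x-y)f(x)\overline{f(y)}\,dx\,dy=\int|F|^2dn_0-T[F], \tag{33}$$

where

$$T[F]=\frac1{2\pi i}\oint q\,\Psi(q)\,F(-iq)\,\overline{F(i\bar q)}\,dq .$$

The form $T$ is continuous under locally uniform convergence of $F$. If $f$ is supported in $|x|<c_*/2$, Eq. (31) gives

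$$\int|F|^2dn=\int|F|^2dn_0-T[F]. \tag{34}$$

We first extend Eq. (34) to the space $\mathcal E$ of entire functions $F\in L^2(n_0)$ with $|F(p)|\le C(1+|p|)^3e^{c_*|{\rm Im}\,p|/2}$. Let $\gamma$ be the Fourier transform of a smooth probability density supported in $|x|<c_*/4$, and put

$$F_\epsilon(p)=F\big((1-\epsilon)p\big)\,\gamma(\epsilon p).$$

By the Paley–Wiener–Schwartz theorem [12], $F_\epsilon$ is the transform of a smooth function supported in $|x|<c_*/2$. As $\epsilon\to0$, it converges to $F$ locally uniformly. It also converges in $L^2(n_0)$, because the density of $n_0$ is comparable to $|p|^{-5}\ln^{-2}|p|$ at large $|p|$, which makes the tails uniformly small. Applying Eq. (34) to the differences $F_\epsilon-F_{\epsilon'}$ shows convergence in $L^2(n)$ as well. Hence Eq. (34) holds on $\mathcal E$.

Next we find a nonzero $F_*\in\mathcal E$ for which the right-hand side is not positive. Take $c_j\downarrow c_*$. By the definition of $c_*$, there are smooth functions $f_j$ supported in $|x|<c_j/2$ that make the form (33) negative. With $p_0=\sqrt S$, normalize them by

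$$\int|F_j|^2dn_0+\int_{-p_0}^{p_0}|F_j|^2dp=1 .$$

For $|p|\ge p_0$ the density of $n_0$ exceeds a constant times $p^{-6}$. The functions $F_j(p)e^{\pm ic_jp/2}/(p\pm i)^3$ are therefore bounded in the Hardy spaces $H^2$ of the upper and lower half-planes, respectively. Cauchy's formula gives

$$|F_j(p)|\le C(1+|p|)^3e^{c_j|{\rm Im}\,p|/2}\,|{\rm Im}\,p|^{-1/2}.$$

Averaging over unit disks removes the last factor. A subsequence thus converges locally uniformly to a function $F_*$, and Fatou's lemma gives $F_*\in\mathcal E$ with $\int|F_*|^2dn_0\le T[F_*]$. Moreover, $T[F_j]+\int_{-p_0}^{p_0}|F_j|^2dp>1$ for every $j$, so $F_*\not\equiv0$.

Equation (34) now forces $\int|F_*|^2dn=0$. Hence $n$ is concentrated on the real zeros $p_i$ of the entire function $F_*$. Let $F^{(i)}\in\mathcal E$ be $F_*$ with its zero at $p_i$ completely divided out. Equation (34) gives

$$n(\{p_i\})=\frac{\int|F^{(i)}|^2dn_0-T[F^{(i)}]}{|F^{(i)}(p_i)|^2}. \tag{35}$$

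Since $F_*$ was constructed without reference to $n$, the optimal coupling is unique. It is meromorphic, and it has infinitely many poles because it falls only logarithmically at spacelike momenta. This proves (III).

### D. Finitely many delta functions

Reference [3] mentions the possibility of a power index $N>5$. It also notes that the positivity of the squared masses was not known in advance. Our construction shows that solutions with positive squared masses exist for every $N$.

Take a coupling (14) that satisfies Eq. (21), with $\Omega(t)\sim t/\ln^2t$. Then $\rho_{\mathcal A}-\rho_a$ falls faster than any power. Consider its integrals over $\sigma\ge S$ against the $N+2$ linearly independent functions

$$1,\ \sigma,\ \dots,\ \sigma^{N-2},\qquad \sigma^{-1},\qquad (\sigma+z_m)^{-1},\qquad (\sigma+z_m)^{-2}.$$

Set $\rho_{\mathcal A}=\rho_a$ above a large scale $S'$. Restore the $N+2$ integrals by adding a linear combination of the same functions on $[S,2S]$. The addition tends to zero as $S'\to\infty$, so the density stays positive. By Carathéodory's theorem, the density on $[S,S']$ can then be replaced by at most $N+2$ positive delta functions with the same integrals.

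The result has the form (4), with onset scale $S'$, at most $N+5$ poles at positive squared masses, and one negative residue. It satisfies Eqs. (20) and (24), and $\mathcal A-a=O(z^{-N})$.

## VI. Comparison with other works

**Table II.** Holomorphic couplings and their deviation $|\mathcal A-a|$ from pQCD.

| Coupling | Behavior at $Q^2=0$ | Spacelike axis | Timelike axis |
|---|---|---|---|
| Minimal analytic [1] | nonzero; cut starts at 0 | $Q^{-2}$ | $\lvert Q\rvert^{-2}$ |
| Exponentially modified [2], one loop | finite; cut starts at 0 | $e^{-cQ}$ | $\lvert Q\rvert^{-2}$ in general |
| Three-delta [3, 5, 6] | analytic, $\sim Q^2$ | $Q^{-10}$ | $\lvert Q\rvert^{-10}$ |
| This work | analytic, $\sim Q^2$ | $e^{-cQ}$ | $e^{-\Omega(\lvert Q\rvert)}$, any $\Omega$ obeying (2) |

The closest earlier work on the ultraviolet side is that of Cvetič and Valenzuela [2]. The use of factors $e^{-cQ}$ to remove all spacelike power terms is theirs, as is the observation that a higher power of $Q$ in the exponent of their ansatz spoils the behavior at complex infinity. Rączka [7] removed the power terms with modified beta functions, obtaining couplings that diverge at $Q^2=0$.

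In Ref. [8] the scheme is chosen so that the perturbative coupling is itself holomorphic and gives the correct $r_\tau$. Those couplings are nonzero at $Q^2=0$, and their schemes are far from MiniMOM. Result (II) does not apply to them, since it assumes a Landau singularity in $a$.

Several tools used here are known from other settings. The relation between exponentially small spacelike terms and timelike oscillations is familiar from quark–hadron duality [13]. Equation (30) is analogous to Simon's representation of the Weyl function of a Schrödinger operator [14]. Meromorphic functions exponentially close to perturbative correlators occur in Migdal's Padé approach to large-$N_c$ QCD [15]. In Sec. V C the discrete spectrum is not assumed, but follows from optimality.

The results have the following limits.

- They do not improve the fit to the $\tau$ data, which is preserved exactly. The removed power terms were already numerically small.
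- The spectral function now oscillates around $\rho_a$ above $S$. Some modification at large $\sigma$ is unavoidable, as shown in Sec. II.
- Equation (24) covers the evaluation methods of Ref. [3]. It does not cover the renormalon-motivated resummation of Ref. [5], which samples the coupling at arbitrarily large complex momenta.
- We have not treated the limiting parameter sets in which two poles merge.
- The number $c_*$ is characterized exactly, but it is evaluated only within the bounds (32).

## VII. Summary

The two positive poles of the three-delta coupling form a Gaussian quadrature. As a result, its deviation from pQCD is a Laplace transform of a positive function, up to an explicit prefactor. Cutting off the lower end of that transform gives the coupling (14). It has no power corrections in any direction of the complex $Q^2$-plane, and it keeps the lattice-motivated features and the $\tau$-decay sum rules of Ref. [3] exactly.

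The rate (1) is attainable if and only if the integral (2) converges. Spectral positivity restricts the exponent to $c\le c_*$, where $c_*$ is the largest length on which the kernel defined by Eq. (28) is positive semidefinite. The coupling that attains $c_*$ is unique and meromorphic.

## Appendix A: Bounds on the perturbative spectral function

The Lambert-function solution used in Ref. [3] can be written as

$$a=\frac1{c_1\zeta},\qquad \zeta+\frac b\zeta=v\equiv y-1-\sqrt{\omega_2},\qquad y-\ln y=1+\ln c_1+\frac{81}{64}\ln\frac z{\Lambda_L^2}. \tag{A1}$$

Here $-y$ is the Lambert function, $c_1=16/9$, $\sqrt{\omega_2}=3.5661$, $b=\omega_1+\sqrt{\omega_2}=6.5078$, and $|\zeta|^2\ge b$. For ${\rm Im}\,z>0$ one has $0<\arg y<\pi$. At $z=-\sigma+i0$ with $\sigma>0$, the imaginary part of the second equation gives

$$c_1\rho_a(\sigma)=\frac{{\rm Im}\,v}{|\zeta|^2-b}>0 . \tag{A2}$$

Let $\sigma\ge M_3^2$, so that $\xi\equiv\ln(\sigma/S)>-0.32$, and put $\xi_+=\max(\xi,0)$. The last equation in (A1) reads

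$${\rm Re}\,y=9.7767+\tfrac{81}{64}\xi+\ln|y|,\qquad {\rm Im}\,y=3.9761+\arg y .$$

Since $|y|>1$, we have ${\rm Re}\,y>9.37$, and then ${\rm Re}\,y>9.37+\ln9.37>11.6$. From $\arg y<{\rm Im}\,y/11.6$ we get ${\rm Im}\,y<4.36$, and hence $|y|<{\rm Re}\,y+0.82$. The inequality $\ln|y|\le\ln13-1+|y|/13$ then bounds ${\rm Re}\,y$ from above. Altogether,

$$7.03<{\rm Re}\,v<7.79+1.38\,\xi_+,\qquad 3.97<{\rm Im}\,v<4.36 . \tag{A3}$$

With $\theta=\arg\zeta$ we have

$${\rm Re}(v^2)=2b+\Big(|\zeta|^2+\frac{b^2}{|\zeta|^2}\Big)\cos2\theta,\qquad |v|^2=|\zeta|^2+\frac{b^2}{|\zeta|^2}+2b\cos2\theta .$$

By Eq. (A3), ${\rm Re}(v^2)>2b$, so $\cos2\theta>0$. Hence $|v|^2-3b\le|\zeta|^2\le|v|^2$. Inserting this into Eq. (A2) gives

$$\frac{3.97}{(7.79+1.38\,\xi_+)^2+9.27}<c_1\rho_a<\frac1{2\sqrt{7.03^2-4b}} .$$

The denominator on the left is smaller than $70\,e^{\xi_+/2}$. Therefore

$$0.0319\,\min\big(1,\sqrt{S/\sigma}\big)<\rho_a(\sigma)<0.059\qquad(\sigma\ge M_3^2). \tag{A4}$$

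This implies the second inequality in Eq. (22). Since ${\rm Re}\,v$ grows as $\ln\sigma$, the same formulas give the $1/\ln^2\sigma$ behavior stated in Sec. II.

## Appendix B: Bounds for the central parameters

We take $r=1$, $\lambda=3$ and $s=S$. Then $\Phi=(k+\lambda)^7\Psi$ and $U=10.05$.

*The coefficient $h$.* The polynomial $Y(\sigma)=(\sigma+z_b)(S-\sigma)(\sigma-2.5)^2$ is nonnegative on the support of $\omega$, and $\Pi^2+Y$ has degree at most three. By Eq. (7),

$$h\le\mathcal F_2Y(M_2^2)+\mathcal F_3Y(M_3^2)<10.8+19.0<30 .$$

By Eq. (A4),

$$h>\frac{0.0319}{\pi}\int_{M_3^2}^S\Pi^2\,d\sigma>\frac{0.0319}{\pi}\times278>2.8 .$$

*The higher coefficients.* We have $\sum_n\psi_nt^n=\int d\nu\prod_{i=1}^8(1-u_it)^{-1}$, and Table I gives $48<\sum_iu_i<6U$. The logarithm of the product is $\sum_{l\ge1}(t^l/l)\sum_iu_i^l$, where $0\le\sum_iu_i^l\le6U^l$. Comparing coefficients with those of $e^{48t}$ and $(1-Ut)^{-6}$, we find

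$$h\,\frac{48^n}{n!}\le\psi_n\le h\binom{n+5}{5}U^n . \tag{B1}$$

*The integral $I$.* From Eq. (12),

$$I=\sum_{j=0}^7\binom7j\lambda^j\sum_{n\ge0}\psi_n\frac{X^{9+j+2n}}{(9+j+2n)!}.$$

For $j\le7$, the ratio $(6+n)/[(10+j+2n)(11+j+2n)]$ is largest at $n=0$. Equation (B1) then gives

$$I\le h\,\frac{X^9}{9!}\sum_{j=0}^7\binom7j\frac{9!\,(\lambda X)^j}{(9+j)!}\exp\left[\frac{6UX^2}{(10+j)(11+j)}\right]. \tag{B2}$$

At $X=1.5$ we have $6UX^2<136$ and $X^9/9!<1.06\times10^{-4}$. The eight terms of the sum are smaller than $3.45$, $8.83$, $9.25$, $5.11$, $1.60$, $0.29$, $0.03$ and $0.01$. Their total is below $28.6$, so $I<0.091$.

*The upper bound on $c_*$.* Suppose that $c_*\ge2.6$. Differentiating Eq. (31) twice and using Eq. (A4),

$$\psi'''(2.6)\le2\int p^2dn_0\le\frac{2\times0.059}{\pi}\int_S^\infty\frac{\sigma-S}{\sigma^3}\,d\sigma=\frac{0.059}{\pi S}<2.2\times10^{-3}.$$

On the other hand, the first four terms of the series and Eq. (B1) give

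$$\psi'''(2.6)>2.8\,\frac{2.6^{12}}{12!}\,(1+1.78+1.20+0.42)>2.4\times10^{-3}.$$

This contradiction proves $c_*<2.6$.

*The example of Sec. III C.* On $0\le z\le11$ the function $H$ is largest at $z=11$, so $\delta\mathcal A\le I\,H(11)<10^{-4}$. For $z\ge11$, Eqs. (8) and (17) with $h<30$ give $\delta\mathcal A<a-\mathcal A_0<10^{-4}$.

Finally, for $\sqrt U<\kappa\le k$, Eqs. (16) and (B1) give

$$\frac{a-\mathcal A}{a-\mathcal A_0}\le e^{-c(k-\kappa)}\frac{\Phi(\kappa)}{\Phi(k)}\le e^{-c(k-\kappa)}\Big(\frac{\kappa+\lambda}{k+\lambda}\Big)^7\Big(\frac k\kappa\Big)^{16}\Big(1-\frac U{\kappa^2}\Big)^{-6}. \tag{B3}$$

With $\kappa=9$ and $c=1.4$, this is below $2\times10^{-3}$ at $Q=20$ and below $10^{-17}$ at $Q=50$.
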